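\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{theorem*}{Theorem}

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\eps{\epsilon}
\def\rk{\mathrm{rk}}
\def\Imp{\mathcal X^{+}}
\def\Wor{\mathcal X^{-}}

\title{The optimization time of the (1+1) EA for minimum spanning trees of dense graphs with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long the (1+1) evolutionary algorithm needs to find a minimum spanning tree of a graph with $n$ vertices and $m$ edges. Neumann and Wegener bounded the expected time by $O(m^2\log(nw_{\max}))$ for integer weights up to $w_{\max}$, and constructed graphs requiring $\Omega(n^4\log n)$ steps. For unrestricted weights, the best upper bound in terms of $n$ has been Witt's $O(n^{9/2})$.

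We close this gap. For arbitrary real weights, the expected time is
\begin{itemize}
\item[] $\Theta(n^4\log n)$ in the worst case over graphs on at most $n$ vertices,
\item[] $O(m^2\log n)$ on every graph with $m=\Theta(n^2)$, and
\item[] $O((m^2+nm^{3/2})\log n)$ on every graph.
\end{itemize}
The upper bound extends to all matroids. The proof uses a potential in which each edge is weighted by the reciprocal of the connectivity of its endpoints in the subgraph of edges no heavier than itself.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation for the problem}

The (1+1) evolutionary algorithm, or (1+1) EA, stores one candidate solution, changes it at random, and keeps the change unless it is for the worse. For spanning trees it takes the following form.

\begin{defi}\label{def:ea}
Let $G=(V,E)$ be a connected simple graph with $n$ vertices, $m\ge2$ edges and weights $w:E\to\R$. Write $w(X):=\sum_{e\in X}w(e)$. The \emph{fitness} of $X\subseteq E$ is the triple
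$$\big(\text{number of components of }(V,X),\ |X|,\ w(X)\big),$$
and triples are compared lexicographically.

Given $X_t$, the \emph{(1+1) EA} forms a set $Y$ by switching the membership of each edge independently with probability $1/m$. It puts $X_{t+1}:=Y$ if the fitness of $Y$ is at most that of $X_t$, and $X_{t+1}:=X_t$ otherwise. The \emph{optimization time} $T$ is the first $t$ for which $X_t$ is a minimum spanning tree.
\end{defi}

This order is the one induced by the first of the two fitness functions of Neumann and Wegener \cite{NW07}. Usually $X_0$ is a uniformly random subset of $E$, but our upper bounds hold for every $X_0$.

The analysis in \cite{NW07} is one of the basic results on evolutionary algorithms in combinatorial optimization. It gives $\E T=O(m^2\log(nw_{\max}))$ for positive integer weights bounded by $w_{\max}$; see also \cite{DJW12} for a short proof and \cite{RS10} for matroids. The same paper contains a lower bound.

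\begin{theorem*}[\cite{NW07}]
For $n$ divisible by $4$, there are weighted graphs with $n$ vertices and $\Theta(n^2)$ edges on which $\E T=\Omega(n^4\log n)$ when $X_0$ is uniformly random.
\end{theorem*}

Thus the worst case over $n$-vertex graphs is known when the weights are polynomially bounded integers. The question left open is whether weights of very different orders make the algorithm slower.

For randomized local search, which switches at most two edges at a time, they do not: Reichel and Skutella \cite{RS09} proved the bound $O(m^2\log n)$ for all weights. The difficulty with the (1+1) EA is that it can perform several exchanges in one step, so a gain on heavy edges can pay for a loss on light ones. For this algorithm, \cite{RS09} obtained $O(m^3\log n)$. Witt \cite{Wit14} improved this to
\begin{equation}\label{eq:witt}
\E T=O\big(m^2(\sqrt{c(G)}+\log n)\big),
\end{equation}
where $c(G)$ is the length of a longest cycle. To our knowledge, this is the best published bound that does not depend on the weights. A graph with $\Theta(n^2)$ edges has $c(G)=\Theta(n)$ by \cite{EG59}, so on every such graph (\ref{eq:witt}) gives only $O(n^{9/2})$.

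\subsection{Main results and open questions}

\paragraph{The worst case for $n$ vertices.} The examples of Neumann and Wegener are the hardest ones up to a constant factor, even among graphs with arbitrary weights.

\begin{theorem}\label{thm:graphs}
Consider the (1+1) EA of Definition \ref{def:ea}.
\begin{itemize}
\item[a)] Uniformly in the graph, the weights and $X_0$,
$$\E T=O\big((m^2+nm^{3/2})\log n\big).$$
In particular, $\E T=O(m^2\log n)$ if $m=\Theta(n^2)$.
\item[b)] For uniformly random $X_0$, the supremum of $\E T$ over all weighted graphs on at most $n$ vertices is $\Theta(n^4\log n)$.
\end{itemize}
\end{theorem}
The proof is in Subsection \ref{subsec:final}.

\paragraph{Matroids.} Definition \ref{def:ea} applies to any matroid of rank $r$ on a ground set $E$ of size $m$. We replace the number of components by $r-\rk(X)$, and $T$ becomes the time to find a basis of minimum weight.

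\begin{theorem}\label{thm:matroids}
There is an absolute constant $C$ with the following property. For every matroid of rank $1\le r\le m-1$ on $m$ elements, all real weights and every $X_0$,
$$\E T\le C\Big(m^2\log m+r_*\,m^{3/2}\sqrt{\log m\,\log(m/r_*)}\Big),\qquad r_*:=\min(r,m-r).$$
In particular, $\E T=O(m^2\log m)$ whenever the rank or the corank is $O(\sqrt m)$.
\end{theorem}
This is also proved in Subsection \ref{subsec:final}, using the estimates of Subsections \ref{subsec:ranges} and \ref{subsec:phase}.

For graphs, Theorem \ref{thm:matroids} improves the bound $O(m^2\sqrt n)$ coming from (\ref{eq:witt}) as soon as $m\gg n\log n\log\log n$. It gives no improvement for $m=\Theta(n)$, and it does not decide whether $O(m^2\log n)$ holds for sparse graphs.

\paragraph{The number of improving exchanges.} Our main tool also controls the process in which only one exchange is made at a time. Comparing the positions of the basis elements in the order of weights shows that it stops after at most $rm$ exchanges. The expected number depends only logarithmically on $m$.

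\begin{theorem}\label{thm:pivots}
Start from any basis of a weighted matroid of rank $r\ge1$ on $m$ elements. Repeatedly perform a uniformly chosen exchange of two elements among those that give a strictly lighter basis. Then a minimum weight basis is reached after at most $r^2(2+\ln(m/r))$ exchanges in expectation.
\end{theorem}
The proof is at the end of Subsection \ref{subsec:credit}.

\paragraph{Open problems.} Two questions are not answered here.

\noindent{\bf Problem 1.} What is the worst-case order of $\E T$ as a function of both $n$ and $m$? We prove no new lower bound, so we do not show that the second term of Theorem \ref{thm:matroids} is needed.

\noindent{\bf Problem 2.} The second fitness function of \cite{NW07} does not penalize surplus edges, so the algorithm can leave the set of spanning trees. Does Theorem \ref{thm:graphs} hold for it?

\subsection{Outline of the paper}

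Section \ref{sec:exchanges} is about one step of the algorithm. After the preliminaries in Subsection \ref{subsec:basics}, we bound the harm done by simultaneous exchanges in Subsection \ref{subsec:multi}. In Subsection \ref{subsec:credit}, we construct potentials which an improving exchange decreases by at least one on average.

Section \ref{sec:scales} deals with weights of many different orders. Subsection \ref{subsec:heur} explains informally where the bound comes from. In Subsection \ref{subsec:ranges}, we introduce two quantities that measure a range of scales. We show in Subsection \ref{subsec:phase} that a range on which both are small is crossed in $O(m^2\log m)$ steps, and we count these ranges in Subsection \ref{subsec:final}.

\subsection{Connection to \texorpdfstring{\cite{Wit14}}{Witt's bound} and other earlier proofs}

Like \cite{Wit14}, we apply multiplicative drift \cite{DJW12} to a potential adapted to the instance. Such potentials were developed for linear functions, see \cite{DG13}. The drift of the weight itself (Lemma \ref{lemma:plain}) and the time needed to reach a basis (Lemma \ref{lemma:start}) are known from \cite{NW07,RS10,DJW12}, and we include the short proofs.

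Sums of reciprocal connectivities are a standard tool in graph sparsification \cite{BK15}, and connectivities measured when an edge arrives are used in \cite{AG09}. Our Lemma \ref{lemma:sum} is a matroid analogue of the determinant argument that bounds the sum of online leverage scores \cite{CMP16}. The new steps are the use of these numbers to pay for improving exchanges (Lemma \ref{lemma:credit}) and the way different scales are combined (Subsection \ref{subsec:phase}).

\section{Exchanges in a weighted matroid}\label{sec:exchanges}

\subsection{Basics of bases, exchanges and drift}\label{subsec:basics}

\paragraph{Notation} We fix a matroid of rank $r\ge1$ on a set $E$ of size $m\ge2$, weights $w:E\to\R$, and a minimum weight basis $B^*$. For matroid terminology we refer to \cite{Oxl11}. In a graph, the bases are the spanning trees and the cocircuits are the minimal edge cuts.

An \emph{exchange} of a basis $B$ is a pair $x=(e,f)$ with $e\in B$ and $f\notin B$ such that $B-e+f$ is a basis. Its \emph{gain} is $g(x):=w(e)-w(f)$. The sets of exchanges with positive and with negative gain are denoted by $\Imp(B)$ and $\Wor(B)$, and their elements are called \emph{improving} and \emph{worsening}. A basis has at most $r(m-r)\le m^2/4$ exchanges.

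For a nondecreasing $\psi:\R\to\R$, put
$$\Phi_\psi(B):=\sum_{e\in B}\psi(w(e))-\sum_{e\in B^*}\psi(w(e)),\qquad G_\psi(e,f):=\psi(w(e))-\psi(w(f)).$$
When $\psi$ is the identity, $\Phi_\psi$ is the \emph{excess} $\Delta(B):=w(B)-w(B^*)$.

\paragraph{Comparing two bases} We use the following exchange theorem.

\begin{theorem*}[Brualdi \cite{Bru69}]
For any bases $B$ and $B'$, there is a bijection $\pi:B\setminus B'\to B'\setminus B$ such that $(e,\pi(e))$ is an exchange of $B$ for every $e\in B\setminus B'$.
\end{theorem*}

\begin{lemma}\label{lemma:basics}
Let $B$ be a basis and let $\psi$ be nondecreasing.
\begin{itemize}
\item[a)] There is a bijection $\alpha:B\to B^*$ with $0\le w(e)-w(\alpha(e))\le\Delta(B)$ for all $e\in B$. In particular, $\Phi_\psi(B)\ge0$.
\item[b)] Every exchange $x$ of $B$ has $G_\psi(x)\le\Phi_\psi(B)$.
\item[c)] We have $\Phi_\psi(B)\le\sum_{x\in\Imp(B)}G_\psi(x)$. Moreover, if all exchanges of $B$ have gain at most $u$, where $u\ge0$, then $\Delta(B)\le ru$.
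\end{itemize}
\end{lemma}
\begin{proof}
a) Apply Brualdi's theorem to $(B^*,B)$. Since $B^*$ has minimum weight, $w(\pi(a))\ge w(a)$ for all $a\in B^*\setminus B$, and these differences add up to $\Delta(B)$. Let $\alpha$ be $\pi^{-1}$ on $B\setminus B^*$ and the identity on $B\cap B^*$.

b) For $x=(e,f)$, part a) gives $\Phi_\psi(B)-G_\psi(x)=\Phi_\psi(B-e+f)\ge0$.

c) Brualdi's theorem for $(B,B^*)$ writes $\Phi_\psi(B)$ as a sum of $G_\psi(x)$ over at most $r$ distinct exchanges of $B$. Only improving exchanges can give positive terms.
\end{proof}

\paragraph{The algorithm on bases} The first two coordinates of the fitness are optimized quickly.

\begin{lemma}\label{lemma:start}
From any $X_0$, the (1+1) EA reaches a basis in expected time $O(m\log m)$. Afterwards it visits only bases, and $\Delta$ never increases.
\end{lemma}
\begin{proof}
Any given element is the only one switched with probability at least $1/(em)$. If $r-\rk(X_t)=k>0$, there are at least $k$ elements whose addition raises the rank, and the rank never decreases. If $X_t$ is spanning and $|X_t|=r+k$, there are at least $k$ elements whose removal leaves it spanning, and the size of a spanning set never increases. Each of these two stages therefore takes expected time at most $em\sum_{k\le m}1/k$. The last claim follows from the definition of the fitness.
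\end{proof}

From now on we write $B_t$ for the chain on bases. It moves from $B$ to a given basis $B'$ with $w(B')\le w(B)$ and $|B\setminus B'|=k\ge1$ with probability $q\eps^{k-1}$, where
\begin{equation}\label{eq:rates}
q:=\frac1{m^2}\Big(1-\frac1m\Big)^{m-2}\ge\frac1{em^2},\qquad \eps:=\frac1{(m-1)^2}\le\frac4{m^2}.
\end{equation}

The following form of the multiplicative drift theorem is obtained by applying Theorem 3 of \cite{DJW12} to $Z\,\mathbf 1_{\{Z>z\}}$.

\begin{theorem*}[Multiplicative drift, \cite{DJW12}]
Let $Z\ge0$ be a function on the states of a finite Markov chain, and let $z,\delta>0$. Suppose that from every state with $Z>z$, one step decreases $Z$ by at least $\delta Z$ in expectation. Then, from a state with $Z=Z_0>z$, the set $\{Z\le z\}$ is reached in expected time at most $(1+\ln(Z_0/z))/\delta$.
\end{theorem*}

\begin{lemma}\label{lemma:plain}
Let $u>0$ and $K\ge1$. From a basis with $\Delta\le Ku$, the chain reaches $\{\Delta\le u\}$ in expected time at most $em^2(1+\ln K)$.
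\end{lemma}
\begin{proof}
No step increases $\Delta$. By Lemma \ref{lemma:basics} c), the single exchanges decrease it by $q\sum_{x\in\Imp(B)}g(x)\ge q\Delta(B)$ in expectation. Apply multiplicative drift.
\end{proof}

\paragraph{Ideas of the section} Lemma \ref{lemma:plain} is slow when $\Delta$ has to pass through many orders of magnitude, so we want to replace it by some $\Phi_\psi$ with a smaller range. An accepted step may increase $\Phi_\psi$. In Subsection \ref{subsec:multi}, we charge every such increase to an improving exchange. The potentials of Subsection \ref{subsec:credit} then let the improving exchanges pay these charges on average.

\subsection{The cost of simultaneous exchanges}\label{subsec:multi}

\begin{lemma}\label{lemma:multi}
Let $B$ be a basis and let $\psi$ be nondecreasing. For $u>0$, put
$$H(u):=\sum_{y\in\Wor(B):\ |g(y)|\le u}|G_\psi(y)|.$$
If $B_0=B$, then
$$\E\big[\Phi_\psi(B_0)-\Phi_\psi(B_1)\big]\ge q\sum_{x\in\Imp(B)}\Big(G_\psi(x)-\eps\sum_{k=1}^{r-1}\frac{H(k\,g(x))}{(k-1)!}\Big).$$
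\end{lemma}
\begin{proof}
Single exchanges contribute exactly $q\sum_{x\in\Imp(B)}G_\psi(x)$, because exchanges of gain zero do not change $\Phi_\psi$.

Fix $1\le k\le r-1$, and consider a basis $B'$ with $w(B')\le w(B)$ and $|B\setminus B'|=k+1$. By Brualdi's theorem, we can choose a set $Y(B')$ of $k+1$ exchanges of $B$ pairing $B\setminus B'$ with $B'\setminus B$. This set determines $B'$, and
$$\Phi_\psi(B')-\Phi_\psi(B)\le\sum_{y\in Y(B')\cap\Wor(B)}|G_\psi(y)|.$$
The gains in $Y(B')$ have a nonnegative sum. Hence, for each worsening $y\in Y(B')$, one of the other $k$ exchanges is an improving $x$ with $|g(y)|\le k\,g(x)$.

A given pair $(x,y)$ lies in at most $(m^2/4)^{k-1}/(k-1)!$ of the sets $Y(B')$, and each $B'$ has probability $q\eps^k$. Since $\eps m^2/4\le1$, these steps increase $\Phi_\psi$ in expectation by at most
$$\frac{q\eps}{(k-1)!}\sum_{x\in\Imp(B)}H(k\,g(x)).$$
Summing over $k$ completes the proof.
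\end{proof}

\subsection{Paying for improving exchanges with connectivities}\label{subsec:credit}

\begin{defi}
If $f\in E$ is not a loop, let
$$\kappa(f):=\min\Big\{\big|\{f'\in C:\ w(f')\le w(f)\}\big|\ :\ C\text{ is a cocircuit containing }f\Big\}$$
and $\lambda(f):=1/\kappa(f)\in[1/m,1]$. For a loop, let $\lambda(f):=0$. We also write
$$\Lambda:=r\big(2+\ln(m/r)\big)\le2m.$$
\end{defi}

In a graph, $\kappa(f)$ is the edge connectivity between the endpoints of $f$ in the subgraph of edges of weight at most $w(f)$.

\begin{lemma}\label{lemma:sum}
We have $\sum_{f\in E}\lambda(f)\le\Lambda$.
\end{lemma}
\begin{proof}
List the elements as $f_1,\dots,f_m$ in nondecreasing order of weight. Let $E_i:=\{f_1,\dots,f_i\}$, and let $n_i$ be the number of maximal independent subsets of $E_i$. Then $1=n_0\le n_1\le\dots\le n_m\le\binom mr$.

The $r$ elements $f_i$ with $\rk(E_i)>\rk(E_{i-1})$ contribute at most $r$ to the sum. Consider any other $f_i$ that is not a loop, and take a cocircuit $C$ attaining $\kappa:=\kappa(f_i)$. Then $|C\cap E_{i-1}|\le\kappa-1$.

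Let $I$ be a maximal independent subset of $E_{i-1}$. The circuit in $I+f_i$ contains $f_i$. A circuit and a cocircuit cannot have exactly one common element, so this circuit also contains some $f'\in C\cap I$. In particular, $\kappa\ge2$. The set $I-f'+f_i$ is a maximal independent subset of $E_i$ containing $f_i$, and together with $f'$ it determines $I$. Consequently,
$$n_i-n_{i-1}\ge\frac{n_{i-1}}{\kappa-1},\qquad\text{so}\qquad \ln\frac{n_i}{n_{i-1}}\ge\ln\frac{\kappa}{\kappa-1}\ge\lambda(f_i).$$
These elements therefore contribute at most $\ln n_m\le r\ln(em/r)$ in total.
\end{proof}

\begin{defi}\label{def:onescale}
For a \emph{scale} $s>0$, define
$$\varphi_s(t):=\frac1s\min\Big(1,\sum_{f:\ t-s<w(f)\le t}\lambda(f)\Big),\qquad \psi_s(u):=\int_{-\infty}^u\varphi_s(t)\,dt,$$
and let $N(s):=\int_\R\varphi_s(t)\,dt$.
\end{defi}

Note that $\varphi_s\le1/s$. By Lemma \ref{lemma:sum}, we also have $0\le\psi_s\le N(s)\le\Lambda$.

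The next lemma is the key estimate. A single improving exchange may decrease $\Phi_{\psi_s}$ very little. However, if $\lambda(f)$ is small, then every cut through $f$ contains many other elements that are at least as light, and each of them gives another improving exchange.

\begin{lemma}\label{lemma:credit}
For every basis $B$ and every $s>0$,
$$\sum_{x\in\Imp(B)}G_{\psi_s}(x)\ge\big|\{x\in\Imp(B):\ g(x)\ge s\}\big|.$$
\end{lemma}
\begin{proof}
We prove the inequality separately for the exchanges that remove a given $e\in B$. The set $C:=\{e\}\cup\{f:(e,f)\text{ is an exchange of }B\}$ is a cocircuit. With $\nu(t):=|\{f\in C:w(f)\le t\}|$, we have
\begin{equation}\label{eq:layer}
\sum_{f:\ (e,f)\in\Imp(B)}G_{\psi_s}(e,f)=\int_{-\infty}^{w(e)}\nu(t)\varphi_s(t)\,dt.
\end{equation}
If $f\in C$ and $w(f)\le t$, then $\kappa(f)\le\nu(t)$. Hence
$$\nu(t)\sum_{f:\ t-s<w(f)\le t}\lambda(f)\ge\nu(t)-\nu(t-s).$$
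Trivially, $\nu(t)\ge\nu(t)-\nu(t-s)$ as well. Together, these give
$$\nu(t)\varphi_s(t)\ge\frac{\nu(t)-\nu(t-s)}s=\frac1s\sum_{f\in C}\mathbf 1\big[w(f)\le t<w(f)+s\big].$$
So each $f\in C$ with $w(f)+s\le w(e)$ contributes $1$ to a lower bound on (\ref{eq:layer}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pivots}]
Choose $s$ smaller than every positive difference of two weights. By Lemma \ref{lemma:credit}, a uniformly chosen improving exchange decreases $\Phi_{\psi_s}$ by at least $1$ in expectation. Since $0\le\Phi_{\psi_s}\le r\Lambda$, the expected number of exchanges is at most $r\Lambda$. A basis with no improving exchange has minimum weight, by Lemma \ref{lemma:basics} c).
\end{proof}

\section{The (1+1) EA on weights of many different orders}\label{sec:scales}

\subsection{Heuristics behind the bound}\label{subsec:heur}

This subsection is informal, and the proofs do not rely on it.

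\paragraph{Dense graphs} When the algorithm makes an improving exchange, it proposes a second exchange in the same step with probability $O(r/m)$. If the loss of the second exchange is on a smaller scale, the step is accepted. By Lemma \ref{lemma:credit}, repairing this loss can be expected to take at most about $\Lambda$ further improving exchanges. Thus one improving exchange produces at most about $r\Lambda/m$ new ones.

For a dense graph, this number is of order $\log n$, so we cannot conclude directly that the repairs die out. We therefore split the scales into $O(\log n)$ groups, each carrying a mass $N$ of at most a small constant times $m/r$. Each group counts twice as much in the potential as the one below it. The losses are then dominated by the gains. The range of the potential is still polynomial in $n$, so multiplicative drift gives $O(m^2\log n)$.

\paragraph{Sparser graphs} In general, we cut the scales into about $h$ ranges and treat them one after the other. Each range gets a fraction $1/h$ of the mass and a fraction $1/h$ of the possible worsening exchanges. Within one range, an improving exchange then produces about $r\Lambda/(mh^2)$ new ones. As above, we can afford this number to be of order $\log m$. This suggests $h\approx1+\sqrt{r\Lambda/(m\log m)}$ and a total time of order $hm^2\log m$.

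\subsection{Measuring a range of scales}\label{subsec:ranges}

The decrease of $N$ between two scales bounds the mass that one exchange can cross.

\begin{lemma}\label{lemma:mass}
Let $s>0$ and let $k\ge1$ be an integer. Then $N(ks)\le N(s)$, and every interval $I$ of length at most $ks$ satisfies
$$\int_I\varphi_s\le2+N(s)-N(ks).$$
\end{lemma}
\begin{proof}
Put $\bar\varphi(t):=\frac1k\sum_{i=0}^{k-1}\varphi_s(t-is)$, whose integral is $N(s)$. The function $\min(1,\cdot)$ is subadditive on $[0,\infty)$, so $\bar\varphi\ge\varphi_{ks}$. This proves the first claim.

Suppose that $I\subseteq[u,u+ks]$, and let $J:=[u,u+2ks]$. Each translate $J-is$ with $0\le i<k$ contains $I$. Therefore
$$\int_I\varphi_s\le\int_J\bar\varphi\le\int_J\varphi_{ks}+\int_\R(\bar\varphi-\varphi_{ks})\le2+N(s)-N(ks).\qedhere$$
\end{proof}

To count worsening exchanges without reference to the current basis, we use
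$$\Pi(s):=\big|\{(a,f)\in B^*\times E:\ 0<w(f)-w(a)\le s\}\big|.$$
This is nondecreasing in $s$ and at most $rm$.

\begin{lemma}\label{lemma:pairs}
If $0<s\le S$ and $\Delta(B)\le S$, then at most $\Pi(2S)-\Pi(s)$ exchanges $y\in\Wor(B)$ satisfy $s<|g(y)|\le S$.
\end{lemma}
\begin{proof}
Take $\alpha$ from Lemma \ref{lemma:basics} a). The map $(e,f)\mapsto(\alpha(e),f)$ is injective. If $s<w(f)-w(e)\le S$, then $s<w(f)-w(\alpha(e))\le2S$.
\end{proof}

\begin{notation}\label{notation:params}
A number is \emph{dyadic} if it is $2^i$ for some $i\in\mathbb Z$. We put
$$L:=\lceil\log_2m\rceil,\qquad h:=1+\sqrt{\frac{2000\,r\Lambda}{mL}}+\frac{2000\,rL}m,\qquad D:=\frac{hm}{2000\,r}.$$
These choices ensure that
\begin{equation}\label{eq:params}
D\ge L\ge1,\qquad \frac\Lambda h\le LD,\qquad \frac{rm}h\,D=\frac{m^2}{2000}.
\end{equation}
For dyadic $s$, let
$$\Gamma(s):=\frac{\Pi(s)}{rm}-\frac{N(s)}\Lambda\in[-1,1].$$
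Both $\Pi$ and $-N$ are nondecreasing on the dyadic numbers, hence so is $\Gamma$.
\end{notation}

\subsection{Crossing a range of scales in one phase}\label{subsec:phase}

\begin{prop}\label{prop:phase}
Let $s\le S$ be dyadic numbers with $\Gamma(2S)-\Gamma(s)\le1/h$. From any basis with $\Delta\le S/m$, the chain reaches $\{\Delta\le2^{10L}s\}$ in expected time at most $32e\,m^2L$.
\end{prop}

The time bound does not depend on the ratio $S/s$. Fix $s$ and $S$ as in the proposition. By the monotonicity of $\Pi$ and $N$ and by (\ref{eq:params}), the hypothesis gives
\begin{equation}\label{eq:budget}
N(s)-N(S)\le LD,\qquad \Pi(2S)-\Pi(s)\le\frac{rm}h.
\end{equation}

\paragraph{The potential} Let $j_0:=9L$ and $b:=10L$. We choose dyadic scales $s_0<s_1<\dots<s_b$ as follows. For $0\le j\le j_0$, put $s_j:=2^js$. For $j_0<j\le b$, let $\sigma_j$ be the largest dyadic $\sigma\in[s,S]$ with
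$$N(s)-N(\sigma)\le(j-j_0)D,$$
and put $s_j:=\max(2s_{j-1},\sigma_j)$. By (\ref{eq:budget}), we have $s_b\ge\sigma_b=S$. Define
$$\psi:=\sum_{i=0}^b2^i\psi_{s_i}.$$

\begin{lemma}\label{lemma:ladder}
On an interval of length at most $s_0$, the function $\psi$ increases by at most $b+1$. For $0\le j\le b$, on an interval of length at most $s_j$, it increases by at most $16D\,2^j$.
\end{lemma}
\begin{proof}
The first claim follows from $\varphi_{s_i}\le1/s_i$ and $s_i\ge2^is_0$.

For the second, let $I$ have length at most $s_j$. Let $l$ be the largest index in $(j_0,j]$ with $s_l=\sigma_l$, and put $l:=0$ if there is none. The scales double at every step from $l$ to $j$, and they at least double afterwards. So $s_j/s_i\le2^{j-i}$ for all $i\ge l$, which gives
\begin{equation}\label{eq:coarse}
2^i\int_I\varphi_{s_i}\le2^j\qquad\text{for }l\le i\le b.
\end{equation}

Now let $i<l$. In this case $l>j_0$ and $N(s)-N(s_l)\le(l-j_0)D$. We claim that
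$$N(s)-N(s_i)\ge(i-1-j_0)D.$$
For $i\le j_0+1$, this holds because the left side is nonnegative. For $i>j_0+1$, we have $\sigma_{i-1}\le s_{i-1}<s_i<s_l\le S$, so it follows from the maximality of $\sigma_{i-1}$.

Subtracting the two inequalities gives $N(s_i)-N(s_l)\le(l-i+1)D$. Cut $I$ into $2^{j-l}$ intervals of length at most $s_l$, and apply Lemma \ref{lemma:mass} to each of them. We get
\begin{equation}\label{eq:fine}
2^i\int_I\varphi_{s_i}\le2^j\,2^{-(l-i)}\big(2+(l-i+1)D\big)\qquad\text{for }i<l.
\end{equation}
Since $\sum_{t\ge1}2^{-t}(2+(t+1)D)=2+3D$, the bounds (\ref{eq:coarse}) and (\ref{eq:fine}) add up to at most
$$2^j(b+1+2+3D)=2^j(10L+3+3D)\le16D\,2^j.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
The excess never increases, so the chain stays among the bases with $\Delta\le S/m$. Let $B$ be such a basis. Write $\Phi:=\Phi_\psi$ and $G:=G_\psi$, and let all sums over $x$ run over $\Imp(B)$.

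By Lemma \ref{lemma:basics} b), every improving exchange has $g(x)\le S/m<s_b$. Let $j(x)$ be the smallest index $j$ with $g(x)<s_j$, and put
$$A(x):=\begin{cases}2^{j(x)-1}&\text{if }j(x)\ge1,\\0&\text{if }j(x)=0.\end{cases}$$
In both cases, $2^{j(x)}\le2A(x)+1$.

\emph{1) The gain.} Applying Lemma \ref{lemma:credit} at each scale $s_i$ gives
\begin{equation}\label{eq:gain}
\sum_xG(x)\ge\sum_{i=0}^b2^i\,\big|\{x:\ g(x)\ge s_i\}\big|\ge\sum_xA(x).
\end{equation}

\emph{2) The loss.} Fix an improving $x$ and $1\le k\le r-1$. We estimate the quantity $H(k\,g(x))$ of Lemma \ref{lemma:multi} by splitting the worsening exchanges into two classes.

There are at most $m^2/4$ of them with $|g(y)|\le s$. By Lemma \ref{lemma:ladder}, each has $|G(y)|\le b+1$.

The others satisfy $s<|g(y)|\le k\,g(x)\le S$. By Lemma \ref{lemma:pairs} and (\ref{eq:budget}), there are at most $rm/h$ of them. Each has $|g(y)|\le ks_{j(x)}$, so Lemma \ref{lemma:ladder} gives $|G(y)|\le16Dk\,2^{j(x)}$.

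Using (\ref{eq:rates}) and (\ref{eq:params}), we obtain
$$\eps H(k\,g(x))\le b+1+\frac4{m^2}\cdot\frac{m^2}{2000}\cdot16k\,2^{j(x)}\le b+1+\frac k{30}\big(2A(x)+1\big).$$
Since $\sum_{k\ge1}\frac1{(k-1)!}=e$ and $\sum_{k\ge1}\frac k{(k-1)!}=2e$, it follows that
\begin{equation}\label{eq:loss}
\eps\sum_{k=1}^{r-1}\frac{H(k\,g(x))}{(k-1)!}\le\frac{A(x)}2+4(b+1).
\end{equation}

\emph{3) The drift.} Insert (\ref{eq:loss}) and (\ref{eq:gain}) into Lemma \ref{lemma:multi}, and recall that there are at most $m^2/4$ improving exchanges. By Lemma \ref{lemma:basics} c), if $B_0=B$, then
$$\E[\Phi(B_0)-\Phi(B_1)]\ge q\Big(\frac12\sum_xG(x)-m^2(b+1)\Big)\ge q\Big(\frac{\Phi(B)}2-m^2(b+1)\Big).$$
This is at least $q\Phi(B)/4$ whenever $\Phi(B)>z:=4m^2(b+1)$.

Every basis has $\Phi\le r2^{b+1}\Lambda\le2^{b+2}m^2\le2^bz$. By multiplicative drift, the chain reaches $\{\Phi\le z\}$ in expected time at most
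$$\frac4q(1+b\ln2)\le4em^2(1+7L)\le32e\,m^2L.$$

\emph{4) A small potential forces a small excess.} Let $B$ now be a basis with $\Phi(B)\le z$, and suppose that it has an exchange $x=(e,f)$ with $g(x)\ge s_{j_0}$. The element $f$ is not a loop, so $\varphi_{s_{j_0}}\ge1/(ms_{j_0})$ on $[w(f),w(f)+s_{j_0})$. Therefore
$$G(x)\ge\frac{2^{9L}}m\ge m^22^{6L}>4m^2(10L+1)=z,$$
which contradicts Lemma \ref{lemma:basics} b). Hence all gains are below $s_{j_0}=2^{9L}s$. By Lemma \ref{lemma:basics} c), we conclude that $\Delta(B)\le r2^{9L}s\le2^{10L}s$.
\end{proof}

\subsection{The optimization time}\label{subsec:final}

\begin{proof}[Proof of Theorem \ref{thm:matroids}]
By Lemma \ref{lemma:start}, we may start from a basis. Taking complements turns the chain on bases into the same chain for the dual matroid with weights $-w$. We may therefore assume that $r=r_*\le m/2$. We may also assume that some basis is not optimal.

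Choose a dyadic $s_{\min}$ smaller than every positive value of $\Delta$. Choose a dyadic $R_0\ge s_{\min}$ such that $\Delta\le R_0/(2m)$ for all bases. As long as $R_i\ge s_{\min}$, let $u_i$ be the smallest dyadic number in $[s_{\min},R_i]$ with
$$\Gamma(R_i)-\Gamma(u_i)\le\frac1h,$$
and put $R_{i+1}:=u_i/2$.

The construction stops when $u_i=s_{\min}$. At every earlier step, the minimality of $u_i$ gives $\Gamma(R_i)-\Gamma(R_{i+1})>1/h$. Since $\Gamma$ takes values in $[-1,1]$, there are at most $2h+1$ steps.

We claim that the chain passes from $\{\Delta\le R_i/(2m)\}$ to $\{\Delta\le R_{i+1}/(2m)\}$ in expected time $O(m^2L)$. First it reaches $\{\Delta\le2^{10L}u_i\}$. If $u_i=R_i$, it is already there. Otherwise, we apply Proposition \ref{prop:phase} with $s=u_i$ and $S=R_i/2$. It remains to divide this bound on $\Delta$ by $4m\,2^{10L}\le2^{11L+2}$, and by Lemma \ref{lemma:plain} this takes expected time $O(m^2L)$.

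After the last step we have $\Delta<s_{\min}$, so the basis is optimal. By the strong Markov property,
$$\E T=O(hm^2L)=O\Big(m^2L+m^{3/2}\sqrt{r\Lambda L}+rmL^2\Big).$$
As $r\le m/2$, we have $r\Lambda=O(r^2\log(m/r))$. The last term is absorbed by the second, because $L^2=O(\sqrt m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
a) If $G$ is a tree, then Lemma \ref{lemma:start} suffices. Otherwise, apply Theorem \ref{thm:matroids} to the graphic matroid of $G$, for which $r_*\le n$ and $\log m=O(\log n)$.

b) Since $m\le n^2/2$, part a) gives $\E T=O(n^4\log n)$ for all graphs and all weights. The matching lower bound is the theorem of \cite{NW07} quoted in the introduction.
\end{proof}

\begin{thebibliography}{CMP16}

\bibitem[AG09]{AG09} K.~J. Ahn and S.~Guha. Graph sparsification in the semi-streaming model. In \emph{Proceedings of ICALP}, 2009.

\bibitem[BK15]{BK15} A.~A. Bencz\'ur and D.~R. Karger. Randomized approximation schemes for cuts and flows in capacitated graphs. \emph{SIAM J. Comput.}, 44:290--319, 2015.

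\bibitem[Bru69]{Bru69} R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1:161--167, 1969.

\bibitem[CMP16]{CMP16} M.~B. Cohen, C.~Musco and J.~Pachocki. Online row sampling. arXiv:1604.05448, 2016.

\bibitem[DG13]{DG13} B.~Doerr and L.~A. Goldberg. Adaptive drift analysis. \emph{Algorithmica}, 65:224--250, 2013.

\bibitem[DJW12]{DJW12} B.~Doerr, D.~Johannsen and C.~Winzen. Multiplicative drift analysis. \emph{Algorithmica}, 64:673--697, 2012. arXiv:1101.0776.

\bibitem[EG59]{EG59} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem[NW07]{NW07} F.~Neumann and I.~Wegener. Randomized local search, evolutionary algorithms, and the minimum spanning tree problem. \emph{Theoret. Comput. Sci.}, 378:32--40, 2007.

\bibitem[Oxl11]{Oxl11} J.~Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

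\bibitem[RS09]{RS09} J.~Reichel and M.~Skutella. On the size of weights in randomized search heuristics. In \emph{Proceedings of FOGA}, pages 21--28, 2009.

\bibitem[RS10]{RS10} J.~Reichel and M.~Skutella. Evolutionary algorithms and matroid optimization problems. \emph{Algorithmica}, 57:187--206, 2010.

\bibitem[Wit14]{Wit14} C.~Witt. Revised analysis of the (1+1) EA for the minimum spanning tree problem. In \emph{Proceedings of GECCO}, pages 509--516, 2014.

\end{thebibliography}

\end{document}
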